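\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}

\begin{document}
\title{The threshold for an $n$-in-a-row type game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Maker and Breaker claim points of $\Z^2$, taking $m(t)$ and $b(t)$
  points respectively on turn $t$. Maker wants $n$ collinear points
  that are not separated by a point of Breaker's. Erde and Walters
  proved that, if $m(t)=t^\alpha$ with $\alpha\ge1$, then
  $b(t)=\omega(\log t)$ lets Breaker survive until Maker is taking
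  almost $n$ points a turn. For $\alpha<1$ they needed
  $b(t)=\omega(t^{1-\alpha})$, and asked for the true threshold. We
  show that it is $\log t$ for every $\alpha>0$.

  More generally, we find the threshold whenever $m(t)/\log^2t\to\infty$
  and $m(t+1)/m(t)\to1$. When $m(t)\sim t^\alpha$ and
  $b(t)\sim C\log t$ we determine Maker's advantage up to an absolute
  constant factor, and for $\alpha\ge1$ we determine it asymptotically.
\end{abstract}

\section{Introduction}
In the classical \emph{$n$-in-a-row game} Maker and Breaker alternately
claim points of $\Z^2$, and Maker tries to occupy $n$ consecutive
points of a row, column or diagonal. Breaker can stop him if $n$ is
large, but not if lines of every slope are allowed (see
Beck~\cite{BeckBook}). In the related game of Kaplansky, where Maker
wants many points on a line that Breaker has not touched,
Beck~\cite{BeckKap} showed that the number Maker can achieve in $T$
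moves has order $\log T$.

Erde~\cite{Erde} studied the classical game when the number of points
taken on each turn grows with time, and Erde and Walters~\cite{EW}
then introduced the following game, which is our subject. Let
$m,b\colon\N\to\N$ be non-decreasing. In \emph{timestep} $t$ Maker
claims $m(t)$ unclaimed points of $\Z^2$, and then Breaker claims
$b(t)$. Maker wins once he owns $n$ points of some line, of any slope,
such that no point of Breaker's lies between two of them. He can
certainly do this when $m(t)$ reaches $n$, and the problem is whether
he can do it appreciably sooner.

\begin{defn}[\cite{EW}]
  Let $\tau_n$ be the least $t$ such that Maker can force a win by his
  $t^\textrm{th}$ turn. The game is a \emph{Breaker win} if
  $m(\tau_n)/n\to1$ as $n\to\infty$. It is a \emph{Maker win} if
  $\limsup m(\tau_n)/n<1$.
\end{defn}

\begin{remark}
  All logarithms are natural. We write $f=\omega(g)$ if
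  $f/g\to\infty$, and $f\sim g$ if $f/g\to1$.
\end{remark}

For $m(t)=t^\alpha$, Erde and Walters proved that the game is a Maker
win if $b(t)=O(\log t)$. They proved that it is a Breaker win if
$\alpha\ge1$ and $b(t)=\omega(\log t)$, or if $\alpha<1$ and
$b(t)=\omega(t^{1-\alpha})$. They also showed that the last bound is
best possible in the \emph{directed-Breaker} game, where each of
Breaker's points blocks just one line. Their main question was to
close the gap for $\alpha<1$ in the real game, and we know of no
progress on it since. Our first result answers it.

\begin{theorem}\label{t:main}
  Suppose that $m(t)\sim t^\alpha$, where $\alpha>0$. Then the game is
  a Breaker win if and only if $b(t)=\omega(\log t)$.
\end{theorem}

Thus the critical exponent $\beta_c(\alpha)$ of~\cite{EW}, the
supremum of those $\beta$ for which Maker wins against
$b(t)=t^\beta$, is zero for every $\alpha$. This settles Questions
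1--3 of that paper.

In fact polynomial growth plays no essential role. What matters is how
long $m$ has taken to double, so let
\[
h(t)=\bigl|\{s\le t\colon m(s)\ge m(t)/2\}\bigr|.
\]

\begin{theorem}\label{t:general}
  Suppose that $m(t)=\omega(\log^2t)$ and $m(t+1)/m(t)\to1$. Then the
  game is a Breaker win if and only if $b(t)=\omega(\log h(t))$. If
  $b(t)=O(\log h(t))$ then it is a Maker win.
\end{theorem}

For example, the threshold is $\log t$ when $m(t)\sim\log^3t$, and it
is $\log\log t$ when $m(t)\sim e^{t/\log t}$. The second hypothesis is
needed for $m(\tau_n)/n\to1$ to be possible at all, and we show in
Section~\ref{s:lower} that the first cannot simply be dropped.

Finally we look at the threshold itself, where $b(t)\sim C\log t$ and
Maker's advantage is measured by $1-m(\tau_n)/n$. For large $C$, Erde
and Walters bounded this advantage below by a multiple of $1/C$ and,
for $\alpha\ge1$ only, above by a multiple of $1/\sqrt C$. We show
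that $1/C$ is the right order for every $\alpha$, and we find the
exact limit when $\alpha\ge1$.

\begin{theorem}\label{t:sharp}
  Suppose that $m(t)\sim t^\alpha$ and $b(t)\sim C\log t$, where
  $\alpha,C>0$. Let $\gamma=\max(1-\alpha,0)$ and
  $\kappa=\bigl(\sqrt{1+2\gamma}+\sqrt{6\gamma}\bigr)^2<18$. Then
  \[
  \frac{C}{C+\kappa}-o(1)\le\frac{m(\tau_n)}{n}\le
  \frac{C}{C+1+\gamma}+o(1).
  \]
  In particular, $m(\tau_n)/n$ tends to $C/(C+1)$ if $\alpha\ge1$, and
  does not if $\alpha<1$.
\end{theorem}

For $\alpha<1$ the two bounds do not meet, and we do not determine the
limit in that case.

To beat $t^{1-\alpha}$ Breaker must block many lines with one point.
The standard tool for this is the potential method of Erd\H{o}s and
Selfridge~\cite{ES}, but it needs a short list of sets to block, and
Maker chooses the ends of his segments as he goes along. Our main
observation is that Breaker can draw up almost all of such a list in
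time. When a line first collects many of Maker's points, Breaker notes
where it crosses the earlier lines of this kind. Any point that Maker
later claims has then been noted on all but one of these lines through
it. The potential method deals with the noted points, and what remains
is a game in which each of Maker's points helps him on only a bounded
number of lines on average.

\section{Elementary remarks}\label{s:elem}
All our lines contain at least two points of $\Z^2$, and on each of
them we fix a direction to call left. A point of $\Z^2$ is \emph{free}
if it is unclaimed. Removing Breaker's points from a line leaves
connected pieces, which we call its \emph{segments}. A segment is
\emph{live} if it contains a free point.

If Maker first wins on turn $t$, then at the end of timestep $t-1$
some live segment contained at least $n-m(t)$ of his points. So
Breaker's task is to keep the number of Maker's points on live
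segments small.

We shall cut the game into \emph{periods}, meaning runs of consecutive
timesteps that start from an arbitrary position. The points Maker
claims during a period are its \emph{new} points. In statements about
a single period $m$ and $b$ are positive integers rather than
functions. Every live segment lies inside a live segment of each
earlier position. Hence a bound on how many points of a given set lie
on a live segment, once true, stays true, and the bounds for different
periods may be added. Breaker's strategies below remain valid if he
also claims other points, so he can run several of them at once.

An \emph{incidence} is a pair $(x,\ell)$ where $x$ is a point on the
line $\ell$. We need three standard estimates.

\begin{lemma}\label{l:count}
  Let $P$ be a set of at most $N$ points, where $N\ge1$, and let
  $k\ge2$.
  \begin{enumerate}
  \item[(i)] At most $2N^2/k^2$ lines contain $k$ or more points of $P$.
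  \item[(ii)] Any $r$ lines have at most $N+\binom r2$ incidences with $P$.
  \item[(iii)] If $k\ge2\sqrt N$, the lines containing $k$ or more
    points of $P$ have at most $N+2N^2/k^2\le 3N/2$ incidences with $P$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), count pairs of points. For (ii), a point on $d$ of the
  lines gives $d\le1+\binom d2$ incidences, and two lines meet at most
  once. For (iii), suppose there are $r$ such lines. If
  $r\ge r_0=\lceil\sqrt N\rceil$ then (ii) gives
  $2N\le r_0k\le N+\binom{r_0}2<2N$, which is absurd. So $r<\sqrt N$,
  and (ii) gives $rk\le 2N$. Now apply (ii) again with $r\le2N/k$.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:general} need no more geometry than
this. For Theorem~\ref{t:sharp} we also use the following
result~\cite{ST}.

\begin{theorem*}[Szemer\'edi--Trotter]
  For any $N$ points in $\R^2$ and any $k\ge2$, there are
  $O(N^2/k^3+N/k)$ lines containing at least $k$ of the points.
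\end{theorem*}

\section{A splitting game}\label{s:split}
The first half of Breaker's strategy deals with lines one at a time.
It is related to the weighted bin game of~\cite{EW} and to the pile
splitting of Levcopoulos and Overmars~\cite{LO}.

Suppose that, after each of Maker's turns in some period, finitely
many incidences $(x,\ell)$ with $x$ a point of Maker's are
\emph{marked}. We then call $x$ a marked point of $\ell$; it need not
be marked on the other lines through it. The \emph{load} $\mu(S)$ of a
segment $S$ of $\ell$ is the number of marked points of $\ell$ in $S$.

Breaker cannot cut through a block of consecutive lattice points owned
by Maker, so he has to close it off at both ends. To obtain sharp
constants we give him credit for closing the first end.

\begin{defn}
  Fix a positive integer $A$. A live segment $S$ is \emph{anchored} if
  at least $2A$ of its marked points lie to the left of all its free
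  points. The \emph{danger} $d(S)$ is $\mu(S)-A$ if $S$ is anchored,
  $\mu(S)$ if $S$ is live and not anchored, and $0$ if $S$ is not live.
\end{defn}

An anchored segment stays anchored, or ceases to be live, when Maker
moves. So his turn raises the danger of a segment by at most the
number of marks it receives. For an integer $\theta\ge4A$ let
$e_\theta(S)=\max(d(S)-\theta,0)$.

\begin{lemma}\label{l:attack}
  Suppose that Breaker claims a point of a segment $S$, leaving $S_1$
  on its left and $S_2$ on its right.
  \begin{enumerate}
  \item[(i)] Both pieces have danger at most $d(S)$, and
    $e_\theta(S_1)+e_\theta(S_2)\le e_\theta(S)$.
  \item[(ii)] If $d(S)\ge4A$ then he can choose the point so that
    $d(S_1)<4A$ and $d(S_2)\le d(S)-A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The first claim is clear if $S$ is not anchored. If it is, then
  $S_1$ is anchored or not live, and $\mu(S_2)\le\mu(S)-2A$, so the
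  claim again holds. The second claim follows from the first unless
  both terms are positive, and then their sum is at most
  $\mu(S)-2\theta\le d(S)-\theta$.

  (ii) If $S$ is anchored, Breaker claims its leftmost free point.
  Then $S_1$ is not live and $\mu(S_2)\le\mu(S)-2A=d(S)-A$. Otherwise,
  let $y$ be the $(4A)^\textrm{th}$ marked point of $S$ from the left.
  There is a free point of $S$ to the left of $y$, and Breaker claims
  the last one. Then $\mu(S_1)<4A$. If $\mu(S_1)\ge2A$ then
  $\mu(S_2)\le d(S)-2A$. If not, then $S_2$ has more than $2A$ marked
  points up to $y$, and no free point there, so it is anchored or not
  live. In both cases $d(S_2)\le d(S)-A$.
\end{proof}

We call the move in (ii) an \emph{attack} on $S$. It lowers the total
of $e_\theta$ over the segments of that line by at least
$\min(A,e_\theta(S))$. In the \emph{splitting strategy} with $b$
points, Breaker does the following $b$ times on each turn: he attacks
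a segment of greatest danger if that danger is at least $4A$, and
otherwise he claims any free point.

Number the timesteps of the period from $1$, and let $\Delta_t$ be the
greatest danger at the end of timestep $t$, with $\Delta_0=0$. Fix a
timestep $T$, and let $\sigma(\theta)$ be the largest $s\le T$ such
that $\Delta_t>\theta$ whenever $T-s<t\le T$. The function $\sigma$ is
non-increasing, and $\sigma(\theta)=0$ exactly when
$\Delta_T\le\theta$. As in~\cite{EW}, we look back at just those lines
that Breaker attacks.

\begin{lemma}\label{l:decay}
  Suppose that Breaker follows the splitting strategy with $b$ points
  and that, for every $s\le s_0$, any $bs$ lines receive at most $ws$
  marks in total during any $s$ consecutive timesteps. Suppose also
  that $\lambda=b/w-1/A$ is positive. If $\theta\ge4A$ and
  $\sigma(\theta)\le s_0$ then, for every integer $j\ge0$,
  \[
  \sigma(\theta+j)\le e^{1-\lambda j}\sigma(\theta).
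  \]
\end{lemma}
\begin{proof}
  Let $s=\sigma(\theta)$. The greatest danger does not increase during
  Breaker's turn, so in each timestep $t$ with $T-s<t\le T$ he makes
  $b$ attacks, all on segments of danger at least $\Delta_t>\theta$.
  Consider the total of $e_\theta$ over the segments of the at most
  $bs$ lines attacked in these timesteps. It is zero at the end of
  timestep $T-s$, it is never negative, and Maker raises it by at most
  $ws$. Therefore
  \begin{equation}\label{e:renewal}
  w\sigma(\theta)\ge b\sum_{t=T-s+1}^T\min(A,\Delta_t-\theta)
  \ge b\sum_{i=0}^{A-1}\sigma(\theta+i).
  \end{equation}
  The same holds with any larger integer in place of $\theta$.

  Let $F(\theta)=\sum_{i\ge0}\sigma(\theta+i)$, which is finite.
  Adding~\eqref{e:renewal} for $\theta,\theta+A,\theta+2A,\dots$ and
  using the monotonicity of $\sigma$, we get
  \[
  bF(\theta)\le w\sum_{i\ge0}\sigma(\theta+iA)
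  \le w\bigl(\sigma(\theta)+F(\theta)/A\bigr).
  \]
  Thus $\lambda F(\theta)\le\sigma(\theta)$, and so
  $F(\theta+1)=F(\theta)-\sigma(\theta)\le e^{-\lambda}F(\theta)$.
  Again this holds for all larger $\theta$.

  Put $r=\lceil1/\lambda\rceil$. If $j<r$ then $\lambda j<1$ and the
  lemma is trivial. Otherwise
  \[
  r\sigma(\theta+j)\le F(\theta+j-r+1)\le e^{1-\lambda j}F(\theta)
  \le re^{1-\lambda j}\sigma(\theta).\qedhere
  \]
\end{proof}

We shall also need to dispose of points that Maker claimed long ago.

\begin{lemma}\label{l:clean}
  Let $P$ be a set of at most $N$ of Maker's points and let $A$ be a
  positive integer. Using at most $N^2/(4A^2)$ points, spread over any
  number of turns, Breaker can reach a position in which every live
  segment has fewer than $6A$ points of $P$.
\end{lemma}
\begin{proof}
  Mark exactly the incidences with $P$. A line containing $r$ points
  of $P$ contributes at most $\max(r-4A,0)\le r(r-1)/(4A)$ to the total
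  of $e_{4A}$ over all segments, so this total is at most $N^2/(4A)$.
  It never rises, and an attack on a segment of danger at least $5A$
  lowers it by at least $A$. When no such segment remains, every live
  segment has load less than $6A$.
\end{proof}

\section{A weighted set game}\label{s:weights}
The second half of the strategy is where Breaker blocks many lines at
once. It is a form of the Erd\H{o}s--Selfridge argument~\cite{ES} and
of Beck's biased version of it~\cite{BeckRem}, in which the sets are
revealed during play.

\begin{defn}
  Let $W>1$ and $\delta=b/m$. In the \emph{weighted set game} subsets
  of the plane are announced from time to time, each with initial
  weight $1$. An announced set is \emph{active} if it contains none of
  Breaker's points and has not retired. Each timestep runs as follows.
  Maker claims at most $m$ points, and the weight of each active set
  is multiplied by $1+\delta j$, where $j$ is the number of these
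  points that it contains. Active sets of weight at least $W$ then
  \emph{retire}. Next some sets may be announced, and finally Breaker
  claims $b$ points.
\end{defn}

\begin{lemma}\label{l:weights}
  Breaker has a strategy such that, if at most $N$ sets are announced,
  then at most $N/W$ sets retire.
\end{lemma}
\begin{proof}
  The \emph{degree} of a free point is the total weight of the active
  sets containing it. Breaker claims his points one at a time, always
  taking one of greatest degree.

  Let $\Phi$ be the total weight of the active and retired sets, and
  let $\theta$ be the greatest degree at the end of one of Breaker's
  turns. Degrees do not increase during his turn, so he has just
  lowered $\Phi$ by at least $b\theta$. Maker's next turn raises
  $\Phi$ by $\delta$ times the sum of the degrees of the points he
  claims, which is at most $\delta m\theta=b\theta$. Hence $\Phi$
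  never exceeds the number of sets announced. Each retired set
  contributes at least $W$ to $\Phi$.
\end{proof}

\subsection*{From the two games to the real game}
Consider a period in which Maker claims at most $m$ points a turn. Fix
$W>1$ and an integer $k\ge2\sqrt m$. A line is \emph{rich} once it
contains at least $k$ new points. List the rich lines as
$\ell_1,\ell_2,\dots$ in the order in which they become rich, breaking
ties arbitrarily.

The \emph{sites} of $\ell_i$ are the points where it meets
$\ell_1,\dots,\ell_{i-1}$. Note that they are known as soon as
$\ell_i$ is rich. Working from left to right, divide them into
\emph{groups} of $k$, the last group possibly being smaller. An
\emph{interval} of $\ell_i$ is the convex hull of one or more
consecutive groups. If at most $L$ lines become rich then the number
of intervals is at most
\begin{equation}\label{e:N}
N=L(L/k+1)^2.
\end{equation}

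Breaker uses $b_1$ points a turn to play the weighted set game, with
$\delta=b_1/m$, announcing the intervals of each line in the timestep
in which it becomes rich. A line is \emph{exceptional} once one of its
intervals has retired. When Maker claims a point $x$ on turn $t$, the
incidence $(x,\ell)$ is marked if at least one of the following holds.
\begin{enumerate}
\item[(a)] Maker claims at least $k$ points of $\ell$ on turn $t$.
\item[(b)] The line $\ell$ was rich before turn $t$, and $x$ is not a
  site of $\ell$.
\item[(c)] The line $\ell$ became exceptional in timestep $t$ or earlier.
\end{enumerate}
Breaker uses a further $b_2$ points a turn to follow the splitting
strategy for these marks. We call all this the \emph{combined
strategy}.

\begin{lemma}\label{l:combined}
  Under the combined strategy the following hold.
  \begin{enumerate}
  \item[(i)] Each turn produces at most $m+2m^2/k^2\le3m/2$ marks of
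    type~(a), and at most $m$ marks of type~(b).
  \item[(ii)] At most $N/W$ lines become exceptional.
  \item[(iii)] At the end of each timestep, every segment contains at most
    \[
    4k+(1+\delta k)\,\delta^{-1}\log W
    \]
    new points that are not marked on its line.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The bound for type~(a) is Lemma~\ref{l:count}(iii). If $x$ lies on
  $\ell_i$ and $\ell_j$ with $i<j$ then it is a site of $\ell_j$, so
  each point has at most one mark of type~(b). Part~(ii) follows from
  Lemma~\ref{l:weights}.

  For (iii), let $S$ be a segment of $\ell$. By~(a), fewer than $2k$
  unmarked new points of $\ell$ are claimed on turns that begin with
  $\ell$ not rich. By~(b), its other unmarked new points are sites.
  All but at most $2k$ of the sites in $S$ belong to groups lying
  wholly in $S$. If there are any such groups, they span an interval
  $I\subseteq S$.

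  Since $I$ contains none of Breaker's points, it is active from its
  announcement until it retires, if it ever does. Take a turn, after
  the announcement, on which Maker claims an unmarked point of $I$,
  and suppose he claims $j$ points of $I$ on that turn. By~(a) we have
  $j<k$, so the logarithm of the weight of $I$ rises by
  $\log(1+\delta j)\ge\delta j/(1+\delta k)$. By~(c) the weight is
  still less than $W$ afterwards. Hence the sum of $j$ over all such
  turns is at most $(1+\delta k)\delta^{-1}\log W$.
\end{proof}

The next proposition is the heart of the paper. Its strength is that
the period may be far longer than $m$.

\begin{proposition}\label{p:crude}
  There is an absolute constant $K$ with the following property.
  Suppose that $2\le b\le\sqrt m$ and that, in a period of at most $T$
  timesteps, Maker claims at most $m$ points a turn. Then, using $b$
  points a turn, Breaker can ensure that at the end of each timestep
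  every live segment contains at most $K\frac mb\log(bT)$ new points.
\end{proposition}
\begin{proof}
  Breaker follows the combined strategy with
  \[
  b_1=b_2=\lfloor b/2\rfloor,\quad k=\lceil2m/b\rceil,\quad
  A=\lceil18m/b\rceil,\quad W=2(bT)^6.
  \]
  Note that $k\ge2\sqrt m$. By Lemma~\ref{l:count}(i) we may take
  $L=(bT)^2$, so $N\le L^3<W$ and no line becomes exceptional. Since
  $b/(3m)\le\delta\le b/(2m)$ and $k\le3m/b$,
  Lemma~\ref{l:combined}(iii) shows that each segment has
  $O(\frac mb\log(bT))$ unmarked new points.

  There are at most $3m$ marks a turn, so Lemma~\ref{l:decay} applies
  with $w=3m$, $s_0=T$ and $\lambda\ge b/(18m)$. As $\sigma(4A)\le T$,
  we have $\sigma(4A+j)=0$ for $j>(1+\log T)/\lambda$. So at the end
  of any timestep every live segment has load at most
  $5A+1+(1+\log T)/\lambda$, which is also $O(\frac mb\log(bT))$.
\end{proof}

\section{Upper bounds}\label{s:upper}
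Here we prove the parts of the three theorems that concern Breaker.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
  Let $C>0$ and suppose that $b(t)\ge C\log t$ for all large $t$. For
  each large $i$, Breaker applies Proposition~\ref{p:crude} to the
  period $2^i<t\le2^{i+1}$, using $\lfloor C\log2^i\rfloor$ points a
  turn. This period contributes at most $(K/C+o(1))m(2^{i+1})$ points
  to a live segment. These bounds grow geometrically, so at the end of
  timestep $t$ every live segment contains at most
  \begin{equation}\label{e:poly}
  K_\alpha m(t)/C+O(1)
  \end{equation}
  of Maker's points, where $K_\alpha$ depends only on $\alpha$. Thus
  $n\le(1+K_\alpha/C)m(\tau_n)+O(1)$. If $b(t)=\omega(\log t)$ then $C$
  is arbitrary. Since Maker can always win when $m(t)$ reaches $n$, it
  follows that $m(\tau_n)/n\to1$.
\end{proof}

For general $m$ we use periods in which $m$ doubles. Breaker may have
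very few points at the start of such a period compared with its
length, so we need a variant of Proposition~\ref{p:crude}.

\begin{lemma}\label{l:anytime}
  For every $0<\eps<1$ there is a $B$ with the following property.
  Suppose that in a period of $T$ timesteps Maker claims at most $m$
  points a turn, where $m\ge B^2\log^2(T+1)$, and that Breaker has at
  least $B\log(j+1)$ points on his $j^\textrm{th}$ turn of the period.
  Then Breaker can ensure that at the end of each timestep every live
  segment contains at most $\eps m$ new points.
\end{lemma}
\begin{proof}
  Choose an integer $J$ and a constant $B_0$, both large in terms of
  $\eps$, and then choose $B$ large in terms of all three. Let $J_0=0$,
  $J_1=J$ and $J_{r+1}=J_r^3$ for $r\ge1$. \emph{Stage} $r$ consists of
  the timesteps $j$ of the period with $J_{r-1}<j\le J_r$. Put
  $c_r=\lceil B_0\log J_r\rceil$. In stage $r$ we have
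  $\log J_r\le\max(3,\log J/\log2)\log(j+1)$, and so
  $c_r+1\le B\log(j+1)\le\sqrt m$.

  Breaker applies Proposition~\ref{p:crude} to stage $r$ with $c_r$
  points a turn. The points of that stage then contribute at most
  \[
  K\frac m{c_r}\log(c_rJ_r)\le
  Km\left(\frac{\log c_r}{c_r}+\frac1{B_0}\right)\le\frac{\eps m}3
  \]
  to any live segment. If $r\ge2$, he uses one more point a turn to
  apply Lemma~\ref{l:clean} to the points of all the earlier stages,
  with $A=\lfloor\eps m/18\rfloor\ge\eps m/36$. This needs at most
  $324J_{r-1}^2/\eps^2\le J_r-J_{r-1}$ points, so he finishes before
  stage $r+1$ begins.

  Thus, at the end of a timestep in stage $r$, a live segment has at
  most $\eps m/3$ points from stage $r$, at most $\eps m/3$ from stage
  $r-1$, and at most $6A\le\eps m/3$ from all earlier stages together.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:general}]
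  Since $m(t+1)/m(t)\to1$, we have $h(t)\to\infty$ and
  $m(\tau_n)\le(1+o(1))n$. Suppose that $b(t)=\omega(\log h(t))$. Fix
  $0<\eps<1$, take $B$ from Lemma~\ref{l:anytime}, and choose $t_0$ so
  that $b(t)\ge B\log(h(t)+1)$ and $m(t)\ge B^2\log^2(t+1)$ for all
  $t\ge t_0$.

  Let the $i^\textrm{th}$ period consist of those $t\ge t_0$ with
  $2^{i-1}<m(t)\le2^i$. If $t$ is its $j^\textrm{th}$ timestep then
  $h(t)\ge j$, so Lemma~\ref{l:anytime} applies with $m=2^i$. Summing
  over the periods, every live segment has at most $4\eps m(t)+O(1)$
  of Maker's points at the end of timestep $t$. Hence
  $n\le(1+4\eps)m(\tau_n)+O(1)$. As $\eps$ is arbitrary, the game is a
  Breaker win.
\end{proof}

For Theorem~\ref{t:sharp} we choose the parameters more carefully. We
allow a few lines to become exceptional, and we use the fact that over
a short time Maker gains almost nothing from points where lines cross.

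\begin{proposition}\label{p:sharp}
  Let $\alpha$, $\gamma$ and $\kappa$ be as in Theorem~\ref{t:sharp}.
  Let $T\to\infty$, with $m=T^{\alpha+o(1)}$ and $b=\Theta(\log T)$.
  Then the bound in Proposition~\ref{p:crude} can be replaced by
  $(\kappa+o(1))\frac mb\log T$.
\end{proposition}
\begin{proof}
  Fix $0<\eta<1$. Breaker follows the combined strategy with
  \[
  b_1=\lfloor\eta b\rfloor,\quad b_2=b-b_1,\quad
  k=\lceil m/b^2\rceil,\quad A=\lceil m/\sqrt b\rceil.
  \]
  For large $T$ we have $k\ge2\sqrt m$. Also $\delta k=o(1)$, and both
  $k$ and $A$ are $o(m)=o(\frac mb\log T)$. By the Szemer\'edi--Trotter
  Theorem we may take
  \[
  L=O(b^6T^2/m+b^2T)=T^{1+\gamma+o(1)}.
  \]
  So $L/k\le T^{2\gamma+o(1)}$, and~\eqref{e:N} gives
  $N/k\le T^{6\gamma+o(1)}$. Take $W=2+N/k$. By
  Lemma~\ref{l:combined}, at most $k$ lines become exceptional, and
  each segment has at most
  \begin{equation}\label{e:unmarked}
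  \left(\frac{6\gamma}\eta+o(1)\right)\frac mb\log T
  \end{equation}
  unmarked new points.

  Now consider the marks received by $b_2s$ lines in $s$ consecutive
  timesteps. If $s\le m/b^3$ then, by Lemma~\ref{l:count}(ii), there
  are at most $ms+(bs)^2/2\le(1+1/b)ms$ of them. If $s>m/b^3$ then
  there are at most $(m+2b^4)s$ of type~(a) and at most $ms$ of
  type~(b). By Lemma~\ref{l:count}(ii) again, there are at most
  $ms+k^2/2\le(1+2/b)ms$ of type~(c).

  Let $s_1=\min(T,\lfloor m/b^3\rfloor)=T^{1-\gamma+o(1)}$. We have
  shown that Lemma~\ref{l:decay} applies both with $s_0=T$ and
  $w=(3+o(1))m$, and with $s_0=s_1$ and $w=(1+o(1))m$. The
  corresponding values of $\lambda$ are
  \[
  \lambda_1=(1-\eta+o(1))\frac b{3m}\qquad\text{and}\qquad
  \lambda_2=(1-\eta+o(1))\frac bm.
  \]
  Put $j_1=\lceil(1+\log(T/s_1))/\lambda_1\rceil$ and
  $j_2=\lceil(2+\log s_1)/\lambda_2\rceil$. For any timestep of the
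  period, the first application gives $\sigma(4A+j_1)\le s_1$, and the
  second then gives $\sigma(4A+j_1+j_2)=0$. So at the end of that
  timestep every live segment has load at most
  \begin{equation}\label{e:marked}
  5A+j_1+j_2=\left(\frac{3\gamma+(1-\gamma)}{1-\eta}+o(1)\right)
  \frac mb\log T.
  \end{equation}
  The result follows on adding~\eqref{e:unmarked}
  and~\eqref{e:marked}, since the infimum of
  $6\gamma/\eta+(1+2\gamma)/(1-\eta)$ over $0<\eta<1$ is $\kappa$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{t:sharp}]
  Let $T=\tau_n$, which tends to infinity with $n$, and let
  $T_0=\lfloor T/\log T\rfloor$. Up to timestep $T_0$ Breaker uses the
  strategy giving~\eqref{e:poly}, with $C/2$ in place of $C$. These
  timesteps contribute $O(m(T_0))=o(m(T))$ points to a live segment.
  From then until timestep $T$ he uses Proposition~\ref{p:sharp}, with
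  $m=m(T)$ and $b=b(T_0)\sim C\log T$. Maker can nevertheless win by
  turn $T$, so $n\le(1+\kappa/C+o(1))m(T)$.
\end{proof}

\section{Lower bounds}\label{s:lower}
Maker will play on rays, each containing infinitely many points of
$\Z^2$. A ray is \emph{clean} if it contains none of Breaker's points.
In this section, a statement about a period assumes that Maker has at
least $m$ points a turn and Breaker at most $b$. Maker plays any
surplus points away from his rays.

We begin with the box game strategy of Chv\'atal and
Erd\H{o}s~\cite{CE}, a form of which is used in~\cite{EW}.

\begin{lemma}\label{l:box}
  Suppose that there are $bT+1$ clean rays, and that no free point
  lies on two of them. Then Maker can ensure that, after $T$ more
  timesteps, one of them is clean and has gained at least
  $\frac mb\log(T/2)-\log T-2$ of his points.
\end{lemma}
\begin{proof}
  With $s$ timesteps to go, Maker has a list of $bs+1$ clean rays
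  whose gains differ by at most one. He shares $m$ points among them
  so as to preserve this, which raises the average gain by
  $m/(bs+1)\ge m/(b(s+1))$. After Breaker's turn he deletes $b$ rays
  from the list, including all those that are no longer clean. This
  lowers the average by at most $b/(b(s-1)+1)\le1/(s-1)$ if $s\ge2$,
  and by at most $1$ if $s=1$. Summing over $s$ gives the result.
\end{proof}

Such rays always exist, since Maker can take parallel ones.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:main}
  and~\ref{t:general}]
  Let $m$ be as in Theorem~\ref{t:general}, fix $C>0$, and suppose
  that $t$ is large and $b(t)\le C\log h(t)$. Maker applies
  Lemma~\ref{l:box} to the $h(t)-1$ timesteps preceding timestep $t$,
  with $m=\lceil m(t)/2\rceil$ and $b=\lceil C\log h(t)\rceil$. Since
  $h(t)\to\infty$ and $\log h(t)=o(m(t))$, he obtains a clean ray with
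  at least $m(t)/(3C)$ points. On turn $t$ he adds $m(t)$ more. Hence
  $\tau_n\le t$ whenever $n\le(1+\frac1{3C})m(t)$.

  If $b(t)$ is not $\omega(\log h(t))$ then, for some $C$, this holds
  for infinitely many $t$, and so the game is not a Breaker win. If
  $b(t)=O(\log h(t))$ then it holds for all large $t$. As
  $m(t+1)/m(t)\to1$, the game is then a Maker win. Finally, if
  $m(t)\sim t^\alpha$ then $\log h(t)\sim\log t$, which completes the
  proof of Theorem~\ref{t:main} as well.
\end{proof}

\subsection*{A head start for $\alpha<1$}
When $\alpha<1$ Maker has time to do better, by first playing on a
grid in which each point lies on many lines. For Lemma~\ref{l:box} to
apply afterwards, the lines must have no other lattice points in
common. We arrange this by taking a projective image of the usual
extremal example for the Szemer\'edi--Trotter Theorem.

\begin{lemma}\label{l:grid}
  For all positive integers $q$ and $D$ there are $qD^2$ rays, on
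  distinct lines, and a set $V$ of $2q^2D$ lattice points, such that
  each ray contains exactly $q$ points of $V$ and no lattice point
  outside $V$ lies on two of the rays.
\end{lemma}
\begin{proof}
  Take an integer $p>(2qD)^q+qD$. Let $Q=\prod_{i=1}^q(p+i)$ and
  $x_i=Q/(p+i)$ for $1\le i\le q$. For integers $0\le a<D$ and
  $0\le c<qD$, take the ray
  \[
  y=(c-ap)x+aQ,\qquad x\ge1.
  \]
  These lie on distinct lines, and each has a lattice point above
  every positive integer $x$. The point above $x_i$ has
  $y=(c+ai)x_i$. So each ray contains exactly $q$ points of
  \[
  V=\{(x_i,jx_i)\colon1\le i\le q,\ 0\le j<2qD\}.
  \]

  Suppose that the distinct rays given by $(a,c)$ and $(a',c')$ meet
  above an integer $x\ge1$. With $v=a-a'$ and $u=c'-c$ we have
  $vQ=(u+vp)x$. If $v=0$ then $u=0$, which is impossible, so we may
  assume that $v>0$. Then $u+vp$ divides
  \[
  v^qQ=\prod_{i=1}^q(vp+vi)\equiv\prod_{i=1}^q(vi-u)\pmod{u+vp}.
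  \]
  The last product has absolute value at most $(2qD)^q<u+vp$, so it is
  zero. Thus $u=vi$ for some $i$, and $x=x_i$.
\end{proof}

On this grid Maker uses the potential argument behind Beck's criterion
for a Maker win~\cite{BeckRem}.

\begin{lemma}\label{l:headstart}
  Suppose that $2q^2D\le mT$. Then, after a period of $T$ timesteps,
  Maker can have at least
  \[
  qD^2(1+b/m)^{-q}-b^2T
  \]
  clean rays, each containing $q$ of his points, with no free point on
  two of them.
\end{lemma}
\begin{proof}
  Maker translates the configuration of Lemma~\ref{l:grid} to the
  right of all claimed points. Let $\delta=b/m$. Give a clean ray
  weight $(1+\delta)^{-f}$, where $f$ is the number of free points of
  $V$ on it, and give the other rays weight $0$. The degree of a point
  is the total weight of the rays through it. On each turn Maker
  claims the $m$ free points of $V$ that have the greatest degrees at
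  the start of the turn, or all the free points of $V$ if fewer remain.

  Let $\theta$ be the greatest degree, at the start of the turn, of a
  point of $V$ that he leaves free, with $\theta=0$ if there is none.
  Since $(1+\delta)^j\ge1+\delta j$, he raises the total weight by at
  least $\delta m\theta=b\theta$. Weights are at most $1$, so a ray
  that receives $j$ points gains weight at most
  $1-(1+\delta)^{-j}\le\delta j$. The rays through a point $x$ are
  disjoint elsewhere, so if $x\in V$ is still free then its degree is
  now at most $\theta+\delta m=\theta+b$. A lattice point outside $V$
  has degree at most $1$. Hence Breaker removes weight at most
  $b(\theta+b)$, and the net loss in the timestep is at most $b^2$.

  The total weight is initially $qD^2(1+\delta)^{-q}$. After $T$
  timesteps no point of $V$ is free, so each clean ray has weight $1$
  and Maker owns its $q$ points of $V$.
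\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{t:sharp}]
  Let $T$ be large and let $U=\lfloor T/\log T\rfloor$. Maker uses the
  two periods of length $U$ that precede timestep $T$. For these we
  may take $m=m(T-2U)\sim m(T)$ and $b=b(T)\sim C\log U$.

  If $\gamma=0$ he ignores the first period. Otherwise, fix
  $0<\eps<\gamma$ and put
  \[
  q=\left\lfloor(\gamma-\eps)\frac mb\log U\right\rfloor,\qquad
  D=\left\lfloor\frac{mU}{2q^2}\right\rfloor.
  \]
  Then $q=U^{\alpha+o(1)}$, $D=U^{\gamma+o(1)}$ and
  $(1+b/m)^q\le U^{\gamma-\eps}$. Since $\alpha+\gamma=1$,
  Lemma~\ref{l:headstart} leaves him with at least
  $U^{1+\eps-o(1)}-b^2U\ge bU+1$ clean rays at the end of the first
  period. Each contains $q$ of his points, and no free point lies on
  two of them.

  In the second period he applies Lemma~\ref{l:box}, gaining
  $(1-o(1))m/C$ points on a ray that stays clean. On turn $T$ he adds
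  $m(T)$ more. As $\eps$ is arbitrary, in both cases he can obtain
  $(1+(1+\gamma)/C-o(1))m(T)$ points on a clean ray by turn $T$. The
  inequality follows, since $m(T+1)/m(T)\to1$.
\end{proof}

\begin{remark}
  Lemma~\ref{l:headstart} also shows that Theorem~\ref{t:general}
  needs some lower bound on $m$. Suppose that $m(t)\sim\sqrt{\log t}$
  and that $b(t)$ is at most a fixed power of $\log t$. Apply the
  lemma to the $U=\lfloor T/2\rfloor$ timesteps preceding timestep
  $T$, with $q=m\sim m(T)$ and $D=\lfloor U/(2m)\rfloor$. Then
  $(1+b/m)^q=T^{o(1)}$, so $T^{2-o(1)}$ rays stay clean. Maker thus
  reaches $(2-o(1))m(T)$ points on turn $T$, and the game is a Maker
  win.
\end{remark}

\section{Extensions of the results}
Theorems~\ref{t:main} and~\ref{t:general} hold on $\Z^d$, $\Q^d$ and
$\R^d$ for every $d\ge2$. So does the first inequality of
Theorem~\ref{t:sharp}, and so does the limit $C/(C+1)$ for
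$\alpha\ge1$. Indeed, Lemma~\ref{l:count} uses only that two lines
meet at most once, the Szemer\'edi--Trotter Theorem extends to $\R^d$
by a generic projection, and Lemma~\ref{l:box} needs only parallel
rays. The one change is in Lemma~\ref{l:attack}(ii). On $\Q^d$ or
$\R^d$ no segment is anchored, and Breaker attacks by claiming any
free point between the $(2A)^\textrm{th}$ marked point and the next.
The head start for $\alpha<1$, on the other hand, does use the
lattice.

\section{Open questions}
The main gap that remains is the constant in Theorem~\ref{t:sharp} for
$\alpha<1$. In that range Maker can create $T^{2-\alpha}$ lines with
about $m(T)$ points each by time $T$, and our strategy for him
corresponds to this exponent. Our strategy for Breaker loses by
dividing his points between two games, and by considering many
intervals on each line.

\begin{question}
  Suppose that $m(t)\sim t^\alpha$ with $\alpha<1$, and that
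  $b(t)\sim C\log t$. Does $m(\tau_n)/n$ tend to $C/(C+2-\alpha)$?
\end{question}

The hypothesis $m(t)=\omega(\log^2t)$ in Theorem~\ref{t:general} comes
from the condition $b\le\sqrt m$ in Proposition~\ref{p:crude}, which
limits the number of marks of type~(a). We have seen that the theorem
fails when $m(t)\sim\sqrt{\log t}$, but we do not know where it starts
to fail.

\begin{question}
  Does Theorem~\ref{t:general} remain true with $m(t)=\omega(\log t)$
  in place of $m(t)=\omega(\log^2t)$?
\end{question}

\end{document}
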